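# A short proof of the optimality of multi-refraction strategies in the dual model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czarna, Pérez and Yamazaki proved that a two-threshold strategy is optimal when a spectrally positive Lévy surplus is controlled by dividends and capital injections at bounded rates. We give a short proof under the same hypotheses, with the same thresholds and value function. The value function is built from an exponential by two convolutions. One Laplace transform identity, valid for every strategy, then gives an exact formula for the loss of any strategy against the optimum. The proof needs no smooth fit, second derivatives, generator, Itô formula or fluctuation theory of refracted processes.

## 1. The problem and the theorem

Fix $q,\delta_1,\delta_2>0$, $\beta>1$ and $\rho\in\mathbb R$. Let $Y$ be a Lévy process with $Y_0=0$ and no negative jumps, such that $Y_t+\delta_2t$ is not a subordinator. These are the hypotheses of [1].

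A *strategy* is a pair $\pi=(\ell,r)$ of processes with values in $[0,\delta_1]$ and $[0,\delta_2]$, progressively measurable for the usual augmentation of the filtration of $Y$. This covers all strategies of [1], because an adapted Lipschitz process has a progressively measurable density. For initial capital $x\ge0$, put

$$V_t=x+Y_t+\int_0^t(r_s-\ell_s)\,ds,\qquad \kappa=\inf\{t>0:V_t<0\},$$

$$v_\pi(x)=\mathbb E\Big[\int_0^\kappa e^{-qt}(\ell_t-\beta r_t)\,dt+\rho e^{-q\kappa}\Big],\qquad v(x)=\sup_\pi v_\pi(x).$$

For $0\le a\le b$, the *multi-refraction strategy* $\pi^{a,b}$ is given by the feedback rule

$$\ell_t=\delta_1\mathbf 1_{\{V_t\ge b\}},\qquad r_t=\delta_2\mathbf 1_{\{V_t<a\}}.$$

Throughout, $k$ ranges over $\{1,2\}$, and

$$\beta_1=1,\quad\beta_2=\beta,\qquad \Delta_1=\delta_1,\quad\Delta_2=\delta_1+\delta_2,\qquad K=\delta_1/q-\rho .$$

### Scale functions

Let $X_t=\delta_1t-Y_t$ and $\psi(\lambda)=\log\mathbb E e^{\lambda X_1}$ for $\lambda\ge0$. Let $\Phi$ be the positive root of $\psi(\lambda)=q$.

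The process $X_t-\Delta_kt$ has no positive jumps and is not the negative of a subordinator. It therefore has a $q$-scale function: a continuous, strictly increasing function $W_k:[0,\infty)\to[0,\infty)$ with

$$\int_0^\infty e^{-\lambda z}W_k(z)\,dz=\frac1{\psi(\lambda)-\Delta_k\lambda-q}\qquad\text{for all large }\lambda. \tag{1}$$

See [10, Theorem 8.1]; for a pure drift $ct$ the function is $e^{qz/c}/c$. We use nothing else about scale functions.

Let $dW_k$ be the measure on $[0,\infty)$ that gives $[0,z]$ the mass $W_k(z)$. For Borel $\varphi\ge0$ on $\mathbb R$, write

$$(W_k*\varphi)(y)=\int_0^\infty\varphi(y-z)W_k(z)\,dz,\qquad (dW_k*\varphi)(y)=\int_{[0,\infty)}\varphi(y-z)\,dW_k(z).$$

By Tonelli's theorem,

$$(W_k*\varphi)(y)=\int_{-\infty}^y(dW_k*\varphi)(s)\,ds. \tag{2}$$

### The solution

Define functions on $\mathbb R$ by

$$G_0(y)=\frac{e^{\Phi y}}{\Phi},\qquad \varphi_k=\delta_k\,(G_{k-1}'-\beta_k)^+,\qquad G_k=G_{k-1}+W_k*\varphi_k . \tag{3}$$

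To see that this makes sense, suppose that $G_{k-1}'$ is continuous and increases strictly from $0$ to $\infty$, as $G_0'$ does. Let $d_k$ solve $G_{k-1}'(d_k)=\beta_k$. Then $\varphi_k$ is continuous, nondecreasing, and zero on $(-\infty,d_k]$. Since $dW_k$ is a locally finite positive measure on $[0,\infty)$, these three properties pass to

$$h_k:=dW_k*\varphi_k .$$

By (2), $G_k'=G_{k-1}'+h_k$. So $G_k'$ is again continuous and increases strictly from $0$ to $\infty$.

We have $d_1=0$, and $d_2>0$ because $G_1'(0)=1<\beta$. Thus $G:=G_2$ is $C^1$, increasing and strictly convex, with

$$G(0)=1/\Phi,\qquad G'(0)=1,\qquad G'(d_2)=\beta. \tag{4}$$

Define the thresholds and a function $w$ as follows.

- If $K>1/\Phi$, let $b^*>0$ be the unique solution of $G(b^*)=K$, and put
$$a^*=(b^*-d_2)^+,\qquad w(x)=\delta_1/q-G(b^*-x).$$
- If $K\le1/\Phi$, put
$$a^*=b^*=0,\qquad w(x)=\delta_1/q-Ke^{-\Phi x}.$$

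**Theorem.** *Let $x\ge0$.*

*(i) The strategy $\pi^{a^*,b^*}$ is well defined and optimal, and $v(x)=w(x)$.*

*(ii) For every strategy $\pi=(\ell,r)$,*

$$\begin{aligned}w(x)-v_\pi(x)=\mathbb E\int_0^\kappa e^{-qt}\Big(&|w'(V_t)-1|\,\big|\ell_t-\delta_1\mathbf 1_{\{V_t\ge b^*\}}\big|\\ &+|w'(V_t)-\beta|\,\big|r_t-\delta_2\mathbf 1_{\{V_t<a^*\}}\big|\Big)\,dt.\end{aligned} \tag{5}$$

*(iii) Every optimal strategy agrees with $\pi^{a^*,b^*}$ for almost every $t<\kappa$, almost surely.*

Part (i) is the main theorem of [1], numbered Theorem 5.1 in the arXiv version, whose numbering we follow. Section 5 checks that $a^*$, $b^*$ and $w$ are exactly the objects defined there.

## 2. Previous work and what is new

Yin, Wen and Zhao [4] solved the one-threshold problem without injections. In the nondegenerate case their value function is $\delta_1/q-G_1(b-x)$ for a suitable $b$. Pérez and Yamazaki [5] and Avanzi, Pérez, Wong and Yamazaki [6] combined one refraction with one reflection.

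Part (i) is due to Czarna, Pérez and Yamazaki [1], and I know of no other proof of it. Their proof rests on the fluctuation theory of multi-refracted processes [2], which extends that of Kyprianou and Loeffen [3].

Later, Noba [7] and Noba, Pérez and Yamazaki [8] developed pathwise methods that allow jumps of both signs. They treat different problems, with one refraction threshold and no ruin. They also pass through a verification lemma that needs extra smoothness when the paths have unbounded variation.

The contribution here is the proof. It compares with that of [1] as follows.

| Step in [1] | Here |
|---|---|
| Value of every $\pi^{a,b}$, from the exit and resolvent identities of [2] (Lemma 3.1, Appendix A) | Not needed |
| Smooth fit, separately for bounded and unbounded variation (Lemmas 4.1–4.3, Corollaries 4.1–4.2) | Not needed |
| Two-parameter search for the thresholds (Section 4.2) | Invert the increasing functions $G_1'$ and $G$ |
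| Concavity, by computing second derivatives (Proposition 5.1) | Convolution with $dW_k$ preserves monotonicity |
| Generator computations and Itô verification (Lemmas 5.1–5.3, Appendix B) | Lemma 1 and identity (8) |
| Existence of the controlled process, quoted from [2] | Proved in Lemma 2 |

Parts (ii) and (iii), and the extension to any number of thresholds in Section 6, are by-products that do not appear in [1].

Some ingredients are borrowed. Lemma 1(a) is a form of the Kella–Whitt martingale identity [9]. Recursion (3) is a nonlinear analogue of the linear recursions for prescribed thresholds in [2]; the positive part makes it find its own thresholds. Lemma 2 uses standard monotone approximation and the uniqueness argument of [3].

## 3. One identity for all strategies

Fix $x\ge0$, a strategy $\pi$ and a number $b$. We regard a withheld dividend as capital bought at price $1$. So put

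$$u_1=\delta_1-\ell\in[0,\delta_1],\qquad u_2=r\in[0,\delta_2],\qquad u=u_1+u_2,$$

$$U_t=b-V_t=b-x+X_t-\int_0^tu(s)\,ds .$$

Since $V$ has no negative jumps, $U\le b$ up to time $\kappa$, and $U_\kappa=b$ if $\kappa<\infty$. For a process $Z$ and a function $F$, write

$$\theta=\mathbb Ee^{-q\kappa},\qquad\langle Z\rangle=\mathbb E\int_0^\kappa e^{-qt}Z_t\,dt,\qquad\Lambda(F)=\theta F(b)-F(b-x).$$

Since $\langle1\rangle=(1-\theta)/q$,

$$v_\pi(x)=\delta_1/q-K\theta-\sum_k\beta_k\langle u_k\rangle. \tag{6}$$

**Lemma 1.**

*(a) For $\lambda>0$ and $e_\lambda(y)=e^{\lambda y}$,*
$$\Lambda(e_\lambda)=\big\langle(\psi(\lambda)-q-\lambda u)\,e^{\lambda U}\big\rangle .$$

*(b) If $\varphi\ge0$ is Borel, locally bounded and zero near $-\infty$, then*
$$\Lambda(W_k*\varphi)=\big\langle\varphi(U)+(\Delta_k-u)\,(dW_k*\varphi)(U)\big\rangle .$$

*(c) For each $z\in\mathbb R$, the set $\{t\ge0:V_t=z\}$ is almost surely Lebesgue null.*

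*Proof.* (a) Put $c_s=\psi(\lambda)-q-\lambda u(s)$, which is bounded. Then $e^{-qt+\lambda U_t}=M_tA_t$, where

$$M_t=e^{\lambda X_t-\psi(\lambda)t},\qquad A_t=\exp\Big(\lambda(b-x)+\int_0^tc_s\,ds\Big),$$

and $M$ is a martingale of mean one. For $T=\kappa\wedge n$ we have

$$A_T=A_0+\int_0^n\mathbf 1_{\{s<T\}}c_sA_s\,ds,$$

with a bounded adapted integrand. Multiply by $M_T$ and take expectations. By Fubini's theorem, and because $\mathbb E[M_T\mid\mathcal F_s]=M_s$ on $\{s<T\}$,

$$\mathbb Ee^{-qT+\lambda U_T}-e^{\lambda(b-x)}=\mathbb E\int_0^Tc_s\,e^{-qs+\lambda U_s}\,ds .$$

Let $n\to\infty$. Dominated convergence applies because $U\le b$ up to time $\kappa$, and gives (a).

(b) First take $\varphi=e_\lambda$ with $\lambda$ large. By (1) and (2),

$$W_k*e_\lambda=\frac{e_\lambda}{\psi(\lambda)-\Delta_k\lambda-q},\qquad dW_k*e_\lambda=\frac{\lambda e_\lambda}{\psi(\lambda)-\Delta_k\lambda-q}.$$

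So for this $\varphi$, the formula in (b) is (a) divided by $\psi(\lambda)-\Delta_k\lambda-q$.

Now rearrange the formula so that all its terms are nonnegative:

$$\theta\,(W_k*\varphi)(b)+\big\langle u\,(dW_k*\varphi)(U)\big\rangle=(W_k*\varphi)(b-x)+\big\langle\varphi(U)+\Delta_k(dW_k*\varphi)(U)\big\rangle .$$

By Tonelli's theorem, each side is the integral of $\varphi$ against a fixed positive measure on $(-\infty,b]$. We have just shown that these two measures have the same finite Laplace transform for all large $\lambda$. By uniqueness of Laplace transforms [11, §XIII.1], they are equal.

Finally, any $\varphi$ as in (b) is bounded on $(-\infty,b]$ by a multiple of $e_\lambda$. So all terms are finite, and the rearrangement can be undone.

(c) Apply (b) with $k=2$ and $\varphi=\mathbf 1_{\{b-z\}}$. Since $W_2*\varphi=0$ and $u\le\Delta_2$, we get $\langle\mathbf 1_{\{V=z\}}\rangle=0$. This proves the claim up to time $\kappa$.

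Now keep the processes $\ell$ and $r$, and replace $(x,z)$ by $(x+N,z+N)$. The set in (c) does not change, while the ruin time tends to infinity as $N\to\infty$. ∎

## 4. Proof of the theorem

### Proof of (ii)

Take $b=b^*$. Let $F=G$ if $K>1/\Phi$, and $F=Ke_\Phi$ otherwise. In both cases $F(b^*)=K$ and $w(x)=\delta_1/q-F(b^*-x)$. Put $p=F'(U)=w'(V)$. We claim that

$$\Lambda(F)=\sum_k\big\langle\delta_k(p-\beta_k)^+-u_kp\big\rangle. \tag{7}$$

If $K\le1/\Phi$, then $p=K\Phi e^{-\Phi V}\le1$ before ruin. The positive parts vanish, and (7) is Lemma 1(a) at $\lambda=\Phi$, multiplied by $K$.

If $K>1/\Phi$, we use the identity

$$(G'-\beta_k)^+=(G_{k-1}'-\beta_k)^++\sum_{j\ge k}h_j . \tag{8}$$

To check it, recall that $G'=G_{k-1}'+\sum_{j\ge k}h_j$. On $(-\infty,d_k]$ every term of (8) is zero. On $(d_k,\infty)$ we have $G'\ge G_{k-1}'>\beta_k$, so both positive-part signs can be dropped.

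Multiplying (8) by $\delta_k$ and summing gives

$$\sum_k\delta_k(G'-\beta_k)^+=\sum_k(\varphi_k+\Delta_kh_k). \tag{9}$$

Lemma 1(a) at $\lambda=\Phi$ and Lemma 1(b) give

$$\Lambda(G_0)=-\big\langle u\,G_0'(U)\big\rangle,\qquad\Lambda(W_k*\varphi_k)=\big\langle(\varphi_k+\Delta_kh_k)(U)-u\,h_k(U)\big\rangle .$$

Adding these three equations and using (9) proves (7).

By (6) and (7),

$$w(x)-v_\pi(x)=\Lambda(F)+\sum_k\beta_k\langle u_k\rangle=\sum_k\big\langle\delta_k(p-\beta_k)^+-u_k(p-\beta_k)\big\rangle .$$

Since $0\le u_k\le\delta_k$, the $k$-th integrand equals

$$|p-\beta_k|\,\big|u_k-\delta_k\mathbf 1_{\{p>\beta_k\}}\big| .$$

Before ruin, $p>1$ exactly when $V<b^*$, and $p>\beta$ exactly when $V<a^*$. This follows from (4) if $K>1/\Phi$; otherwise none of these four inequalities ever holds. Substituting $u_1=\delta_1-\ell$ and $u_2=r$ gives (5). ∎

### The feedback rule can be realised

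Fix $0\le a\le b$, and let $\mu(z)=\delta_2\mathbf 1_{\{z<a\}}-\delta_1\mathbf 1_{\{z\ge b\}}$. This function is nonincreasing and right-continuous. The next lemma is known from [2], but Lemma 1(c) gives a quick proof.

**Lemma 2.** *The equation*
$$V_t=x+Y_t+\int_0^t\mu(V_s)\,ds \tag{10}$$
*has a solution adapted to the filtration generated by $Y$. Two paths that solve it on an interval $[0,T)$ coincide there.*

*Proof.* The functions $\mu_m(z)=\int_0^1\mu(z+s/m)\,ds$ are Lipschitz and nonincreasing, take values in $[-\delta_1,\delta_2]$, and increase with $m$. Pathwise Picard iteration gives an adapted solution $V^m$ of (10) with $\mu_m$ in place of $\mu$.

The difference $V^m-V^{m+1}$ is absolutely continuous and starts at $0$. Where it is positive, its derivative $\mu_m(V^m)-\mu_{m+1}(V^{m+1})$ is at most $0$. Hence $V^m\le V^{m+1}$.

Let $V=\lim_mV^m$. The process $V-x-Y$ is adapted, with difference quotients in $[-\delta_1,\delta_2]$. So $V$ is the surplus of a strategy: take for $r$ and $\ell$ the positive and negative parts of the density of $V-x-Y$.

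By Lemma 1(c), almost surely $V_t\notin\{a,b\}$ for almost every $t$. At such times $\mu$ is constant near $V_t$, so $\mu_m(V^m_t)\to\mu(V_t)$. Bounded convergence gives (10).

If $V$ and $\tilde V$ both solve (10), then $(V-\tilde V)^2$ starts at $0$ and has derivative $2(V-\tilde V)(\mu(V)-\mu(\tilde V))\le0$ almost everywhere. So $V=\tilde V$. ∎

### Proof of (i) and (iii)

By Lemma 2, $\pi^{a^*,b^*}$ is a well-defined strategy. The right side of (5) is nonnegative for every strategy and zero for this one. This proves (i).

For an optimal strategy the right side of (5) vanishes. The function $w'$ takes each of the values $1$ and $\beta$ at most once. By Lemma 1(c), the strategy therefore follows the feedback rule for almost every $t<\kappa$. Its surplus solves (10) on $[0,\kappa)$ with $(a,b)=(a^*,b^*)$, and the uniqueness in Lemma 2 gives (iii). ∎

## 5. Agreement with the formulas of [1]

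This section only translates notation. Our $\Phi$ and $W_k$ are the $\Phi_0(q)$ and $W_k^{(q)}$ of [1]. Set $W_k=0$ on $(-\infty,0)$ and $\overline W_1(y)=\int_0^yW_1(z)\,dz$. For $0\le a\le b$, the definitions in [1] are

$$\begin{aligned}
l(x;b)&=\int_x^be^{-\Phi z}W_1(z-x)\,dz,\\
f_{a,b}(x)&=\frac{\delta_1}q+\delta_1\overline W_1(b-x)+\delta_2\int_x^aW_2(z-x)\big[\beta+\delta_1W_1(b-z)\big]\,dz,\\
g_{a,b}(x)&=e^{-\Phi x}+\Phi\delta_1l(x;b)+\Phi\delta_2\int_x^aW_2(z-x)\big[e^{-\Phi z}-\delta_1l'(z;b)\big]\,dz,\\
\Gamma(a,b)&=\Phi e^{-\Phi b}\big(f_{a,b}(0)-\rho\big)-g_{a,b}(0).
\end{aligned}$$

If $K\le1/\Phi$, then [1] takes $a^*=b^*=0$, and its value function [1, (5.2)] is our $w$.

If $K>1/\Phi$, then [1] takes for $b^*$ the zero of $b\mapsto\min_{0\le a\le b}\Gamma(a,b)$, and for $a^*$ the corresponding minimiser. Its value function [1, (5.1)] is $f_{a^*,b^*}-\Phi^{-1}e^{\Phi b^*}g_{a^*,b^*}$.

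Writing out (3), and then differentiating in $z<b$, gives

$$\begin{aligned}
G_1(b-z)&=\Phi^{-1}e^{\Phi(b-z)}+\delta_1e^{\Phi b}l(z;b)-\delta_1\overline W_1(b-z),\\
G_1'(b-z)&=e^{\Phi b}\big[e^{-\Phi z}-\delta_1l'(z;b)\big]-\delta_1W_1(b-z).
\end{aligned}$$

Hence, for $x\ge0$,

$$f_{a,b}(x)-\frac{e^{\Phi b}}{\Phi}g_{a,b}(x)=\frac{\delta_1}q-G_1(b-x)-\delta_2\int_x^aW_2(z-x)\big[G_1'(b-z)-\beta\big]\,dz. \tag{11}$$

The last bracket is positive for $z<b-d_2$ and negative for $z>b-d_2$. So at $a=(b-d_2)^+$ the right side of (11) equals $\delta_1/q-G(b-x)$. When $x=0$, this $a$ is its unique minimiser over $[0,b]$, because $W_2>0$ on $(0,\infty)$. Therefore

$$\min_{0\le a\le b}\Gamma(a,b)=\Phi e^{-\Phi b}\big(K-G(b)\big),$$

and the minimum is attained only at $a=(b-d_2)^+$. The thresholds of [1] are thus our $a^*$ and $b^*$, and by (11) its value function is our $w$.

## 6. Two consequences

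**The second problem of [1].** There the surplus is $x+\tilde Y_t-\int_0^t(\ell_s+\tilde r_s)\,ds$ with $\tilde r\in[0,\delta_2]$. The reward rate is $\ell+\beta\tilde r$, and the terminal payoff is $\tilde\rho$. As observed in [1], the substitution

$$Y_t=\tilde Y_t-\delta_2t,\qquad r=\delta_2-\tilde r,\qquad\rho=\tilde\rho-\beta\delta_2/q$$

leaves the surplus unchanged and turns the payoff into $v_\pi(x)+\beta\delta_2/q$. So the theorem solves this problem too.

**Any number of thresholds.** Take prices $1=\beta_1<\dots<\beta_n$ and maximal rates $\delta_1,\dots,\delta_n>0$, and put $\Delta_k=\delta_1+\dots+\delta_k$. Let $X$ be a Lévy process with no positive jumps such that $\Delta_nt-X_t$ is not a subordinator. The controls $u_k\in[0,\delta_k]$ give the surplus

$$V_t=x-X_t+\int_0^t\sum_ku_k(s)\,ds,$$

and the cost to be minimised is $K\theta+\sum_k\beta_k\langle u_k\rangle$, where $K\in\mathbb R$.

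Continue (3) up to $G=G_n$. Then $0=d_1<\dots<d_n$, because $G_k'(d_k)=\beta_k<\beta_{k+1}$. Sections 3 and 4 apply with $k$ ranging over $1,\dots,n$. The only changes are to use $k=n$ in Lemma 1(c), and the step function $\mu(z)=\sum_k\delta_k\mathbf 1_{\{z<b^*-d_k\}}-\delta_1$ in Lemma 2.

So if $K>1/\Phi$ and $G_n(b^*)=K$, the minimal cost is $G_n(b^*-x)$, attained by $u_k=\delta_k\mathbf 1_{\{V<b^*-d_k\}}$. If $K\le1/\Phi$, the minimal cost is $Ke^{-\Phi x}$, attained by $u_1=\dots=u_n=0$.
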